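\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\hf}{\tfrac{t}{2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{The Ext Vertex Operator in Elliptic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

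\begin{document}
\maketitle

\begin{abstract}
The Ext groups between two ideal sheaves on a surface form a virtual bundle on a
product of Hilbert schemes. Carlsson and Okounkov showed that its Euler class acts on
cohomology as a \emph{vertex operator}, which first removes points and then adds them.
With Nekrasov, they proved the same in the $K$-theory of the plane.

We prove such a formula for the \emph{elliptic} Euler class, on every surface covered
by the original theorem, as an identity in Chow groups. The Euler class is divided by an
invertible class depending on a second line bundle. The two halves of the vertex
operator are elliptic exponentials of Nakajima's operator. They form the unique solution of an
addition law, and on smooth curves they are given by Grojnowski's correspondences.
The cohomological formula is a limiting case.

We also prove a converse. The orientations that admit a factorization of this kind are
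exactly those given by sigma functions, and the second line bundle can be omitted only
in cohomology and $K$-theory.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth surface with canonical bundle $\cK$, and let $\cL$ be a line bundle
on $S$. The product of Hilbert schemes $S^{[k]}\times S^{[l]}$ carries a virtual
bundle of rank $k+l$, with fibers
\[E(\cL)\big|_{(I,J)}=\chi(\cL)-\chi(J,I\otimes\cL).\]
The main theorem of Carlsson \cite[Theorem 1]{Ca}, also found in
Carlsson--Okounkov \cite{CO}, computes the operator on $\bigoplus_nH^*(S^{[n]})$ whose
kernel is the Euler class $c_{k+l}(E)$. In terms of Nakajima's operators $\alpha_n$, it is
\begin{equation}\label{CO}
\Gamma_-(\cL-\cK)\,\Gamma_+(\cL),\qquad
\Gamma_\pm(\cL)=\exp\sum_{n>0}\frac{\alpha_{\pm n}(\cL)}{n}.
\end{equation}

An Euler class can be taken in any oriented cohomology theory. With complex coefficients,
this amounts to replacing each Chern root $x$ by a power series $f(x)=x+O(x^2)$.
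Cohomology, $K$-theory and elliptic cohomology correspond to $x$, $1-e^{-x}$ and the
Weierstrass function $\sigma(x)$, and to gauge theories in four, five and six dimensions.
This paper extends (\ref{CO}) to the third case, and shows that there are no
others.

\subsection{Earlier work}

Carlsson predicted a $K$-theoretic form of (\ref{CO}) in \cite{Ca}. Carlsson, Nekrasov and
Okounkov \cite{CNO} proved it for $\C^2$, by reduction to an identity for
Macdonald polynomials. Negu\c{t} \cite{Ne1,Ne2} found commutation relations between Ext
operators and $W$-algebras in higher rank, in cohomology on the plane and in
$K$-theory on a class of projective surfaces. Gholampour and Thomas \cite{GT} identified
$c_{k+l}(E(\cO))$ with the virtual cycle of the nested Hilbert scheme.
We know of no version of (\ref{CO}) beyond $K$-theory.

The special functions that replace Macdonald polynomials here are due to Rains
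\cite{R1,R2}; see also Coskun and Gustafson \cite{CG}. On $\C^2$, the matrix elements of
our half vertex operators are his elliptic binomial coefficients, up to normalization.
Our addition law then corresponds to his Jackson summation \cite[Theorem 4.1]{R1}, and the
factorization to his expansion of interpolation functions of Cauchy type
\cite[Proposition 3.9, Corollary 4.14]{R1}. We do not claim these as new identities of
special functions. We prove them directly in the form we need, by the Cauchy determinant
method of Kajihara--Noumi \cite{KN} and Komori--Masuda--Noumi \cite{KMN}.
What is new is their geometric form, the theorem for general surfaces, and the converse.

\subsection{A Model calculation}

Take $S=\C^2$ with torus weights $s,t$, put $\hbar=s+t$, and let $\cL$ have weight $m$.
Suppose $f$ is odd, and write $[x]=f(x)$. The Euler class for $(k,l)=(1,1)$, divided by
those for $(1,0)$ and $(0,1)$, is $\zeta(-m)$, where
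\[\zeta(x)=\frac{[x+s][x+t]}{[x][x+\hbar]}.\]
In cohomology $\zeta(-m)=1-\frac{st}{m(\hbar-m)}$. In terms of (\ref{CO}), the first term
removes the point and creates a new one, while the second leaves it in place.
For the sigma function, the identity that survives has an extra parameter $z$:
\begin{equation}\label{model}
\frac{\zeta(-m)}{\zeta(z)}=1-\frac{[s][t]}{[m][\hbar-m]}\cdot
\frac{[z+m][z+\hbar-m]}{[z+s][z+t]}.
\end{equation}
The denominator $\zeta(z)$ is also geometric. It comes from the virtual bundle
\[\tE(\cM)\big|_{(I,J)}=\chi(\cM)-\chi(J\otimes^{L} I\otimes\cM),\]
where $\cM$ is a second line bundle, of weight $z$. The operator that we factor has as its
kernel the elliptic Euler class of $E(\cL)-\tE(\cM)$.

\subsection{Outline}

Section \ref{classes} introduces elliptic characteristic classes, and the correspondences
that add points. Section \ref{vo} contains the main result, theorem \ref{mainT}.
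It has the following features:
\begin{enumerate}
\item It holds for every elliptic curve and its degenerations, and for the same surfaces and
line bundles as (\ref{CO}).
\item The half vertex operators are described without reference to $E$. On each
surface, an explicit recursion builds them from the one-point correspondence.
\item It is an identity of cycles modulo rational equivalence.
\end{enumerate}
Section \ref{other} recovers (\ref{CO}) as a limit, and proves the converse,
theorem \ref{converseT}. In particular, the elliptic formula is false without $\tE$.
We use complex coefficients throughout, and make no claim about torsion.

\section{Elliptic Classes on the Hilbert Scheme}\label{classes}

Let $S$ be a smooth quasi-projective complex surface, not necessarily connected, with an
action of a torus $T$ whose fixed locus is proper. The torus may be trivial.
For a smooth $T$-variety $X$, let $A(X)$ be the equivariant Chow ring over $\C$, completed
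with respect to degree. If $S$ is not projective, we first invert the nonzero homogeneous
elements of $A_T^*(pt)$, and integrate over $S$ and $S^{[n]}$ by localization \cite{EG}.
Coefficients may depend meromorphically on complex parameters.

\subsection{Euler classes and kernels}

Fix $[x]=e^{bx^2}\sigma(x)$, where $b$ and the invariants $g_2,g_3$ of $\sigma$ are arbitrary
complex numbers. This is an odd entire function, and $x$ and $\sinh x$ are special cases.
We write
\begin{equation}\label{wp}
[x\pm y]=[x+y][x-y]=[x]^2[y]^2\bigl(\wp(y)-\wp(x)\bigr).
\end{equation}
The last expression gives the Riemann relation and the Cauchy determinant:
\begin{gather}
[x\pm u][y\pm v]-[x\pm v][y\pm u]=[x\pm y][u\pm v],\label{riemann}\\
\det\frac{1}{[x_i\pm y_j]}=
\frac{\prod_{i<j}[x_i\pm x_j][y_j\pm y_i]}{\prod_{i,j}[x_i\pm y_j]}.\label{cauchy}
\end{gather}

Every line bundle is equivariant, and comes with a complex number called its \emph{mass}.
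This plays the role of the scaling weight $m$ in \cite{Ca}. We write tensor products of
line bundles additively, and masses add. The bundles $\cK$ and $\cO(C)$ have mass zero, and
a number $u$ stands for the trivial bundle of mass $u$. The masses of $\cL,\cL',\cM$ are
called $m,m',z$. The elliptic Euler class of a $K$-theory class $V$ of mass $m$, with
Chern roots $v_i$, is
\[\theta(V)=\prod_i[m+v_i]
=[m]^{\rk V}\exp\sum_{i>0}\ch_i(V)\,\partial_m^i\log[m].\]
It is invertible for generic $m$. Let $\Phi$ be the multiplicative class of $[x]/x$.
The elliptic pushforward along $p:X\to Y$ is
\[p_!\,\xi=\Phi(TY)\,p_*\bigl(\xi/\Phi(TX)\bigr).\]
By an \emph{operator} we mean a collection of kernels $\xi\in A(S^{[k]}\times S^{[l]})$,
acting by $\eta\mapsto p_{2!}(\xi\, p_1^*\eta)$ and composed accordingly. Equality of
operators means equality of kernels. The adjoint $X^*$ has the transposed kernel, and
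$N$ is the number of points. We call $X$ \emph{unipotent} if
$X=1+X_1+X_2+\cdots$, where $X_d$ raises $N$ by $d$.

Let $\cI$ be the universal ideal sheaf, and let $\chi$ be the pushforward along $S$ in
$K$-theory. We use three classes on $S^{[n]}$, acting by multiplication:
\begin{gather*}
\tau(\cL)=\theta\bigl(\chi((1-\cI)\otimes\cL)\bigr),\qquad
\Lambda(\cL)=\theta\bigl(\chi(\wedge^2\cI\otimes\cL)\bigr),\\
\Sigma(\cL)=\theta\bigl(\chi((1-\Sym^2\cI)\otimes\cL)\bigr).
\end{gather*}
Here $\wedge^2$ and $\Sym^2$ are the $K$-theoretic operations, and the three ranks are $n,n,3n$.
The \emph{elliptic Ext operator} $W(\cL;\cM)$ has kernel
\[\theta(E(\cL))\big/\theta(\tE(\cM)),\]
where $I$ is the source and $J$ the target.

\subsection{Incidence operators}

Let $Z^{n,n+1}\subset S^{[n]}\times S^{[n+1]}$ be the smooth variety of pairs $J\subset I$,
with projections $r,p$ to the two factors. It carries the massless line bundle $Q=I/J$, and
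we pull back bundles from $S$ along the support of $I/J$. A class $\gamma$ on these varieties
defines an operator
\[\alpha(\gamma)\,\eta=p_!(\gamma\, r^*\eta).\]
If $[x]=x$ and $\gamma$ comes from $S$, this is Nakajima's $\alpha_{-1}(\gamma)$.

Now let $C\subset S$ be a smooth closed invariant curve. Following Grojnowski \cite{Gr}, we add
points along $C$, using
\[Z_C^{n,n+d}=\{(I,J)\ :\ I(-C)\subset J\subset I\}\subset S^{[n]}\times S^{[n+d]}.\]
This is the relative Quot scheme of length $d$ quotients $\cQ$ of $\cI|_C$.
Choose a locally free resolution $0\to V_1\to V_0\to\cI\to0$. Then $Z_C$ is the zero locus of a section of
the bundle $\Hom_C(V_1,\cQ)$ on the relative Quot scheme of $V_0|_C$, which is smooth.
So $Z_C$ has a virtual class, and a virtual tangent bundle
\[T^{vir}=r^*TS^{[n]}+\chi_C(\cI|_C-\cQ,\cQ).\]
Using these to define $p_!$, we set
\[G_C(\cM)\,\eta=\sum_{d\ge0}p_!\left(
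\frac{\theta\bigl(\chi_C(\wedge^2\cQ\otimes\cM\otimes\cK^{-1})\bigr)}
{\theta\bigl(\chi_C(\Sym^2\cQ\otimes\cM)\bigr)}\ r^*\eta\right),\]
where $\wedge^2$ and $\Sym^2$ are taken in the $K$-theory of $Z_C\times C$.
For $d=1$, $Z_C$ is cut out of $Z^{n,n+1}$ by the equation of $C$. By adjunction, the degree one part of
$G_C(\cM)$ is therefore the case $\cL=\cO(C)$ of
\begin{equation}\label{first}
\Gamma_1(\cL;\cM)=\alpha\left(\frac{\theta(\cL)}{\theta(2Q+\cM)\,\theta(2Q+\cM+\cL)}\right).
\end{equation}

\subsection{Fixed points}

Let $S=\C^2$, with coordinate functions of weights $s,t$, so that $\cK$ has weight $\hbar=s+t$.
On the plane, $m$ and $z$ denote the sums of the mass and the torus weight. We identify a partition $\lambda$
with the set of weights $(j-1)s+(i-1)t$, $1\le j\le\lambda_i$, of $\cO/I_\lambda$, so that
\begin{equation}\label{char}
\ch I_\lambda\big|_0=1-(1-e^s)(1-e^t)\sum_{x\in\lambda}e^x.
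\end{equation}
The matrix of an operator is defined by $(X\eta)|_\lambda=\sum_\nu X_{\lambda\nu}\,\eta|_\nu$. It is the
kernel divided by $\theta(T_\nu)$, where $T_\nu$ is the tangent space at $I_\nu$.

Put $x_i=(\lambda_i-1)s+(i-1)t$, which is the last box of row $i$ if that row is not empty.
For $n\ge\ell(\lambda)$, telescoping along the rows gives
\begin{equation}\label{Y}
Y_\lambda(c):=[c]\prod_{x\in\lambda}\zeta(c+x)
=[c+nt]\prod_{i=1}^n\frac{[c+x_i+s]}{[c+x_i+\hbar]}.
\end{equation}
From (\ref{char}) we find $\tau_\lambda(c)=\prod_{x\in\lambda}[c+x]$, and
\[\Lambda_\lambda(c)^{-1}=\prod_{x\in\lambda}\frac{[c+x]}{[c+2x][c+2x+\hbar]}
\prod_{\{x,x'\}\subset\lambda}\zeta(c+x+x'),\]
the second product being over pairs of distinct boxes. For $A\subset\{1,\dots,n\}$, let $\lambda-A$ be the result
of lowering $\lambda_i$ by one for each $i\in A$. If $\nu=\lambda-A$ is a partition, then
\begin{equation}\label{Lratio}
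\frac{\Lambda_\lambda(c)}{\Lambda_\nu(c)}=
\prod_{i\in A}\frac{[2x_i+c+s][2x_i+c+t]}{Y_\lambda(x_i+c)}
\prod_{\substack{i<j\\ i,j\in A}}\zeta(x_i+x_j+c).
\end{equation}
Again by (\ref{char}), the kernel of $W$ at $(I_\lambda,I_\mu)$ is $(-1)^{|\mu|}K_{\lambda\mu}(m)$, where
\begin{equation}\label{K}
\begin{aligned}
K_{\lambda\mu}(m)&=\frac{\tau_\lambda(m)\,\tau_\mu(\hbar-m)}{\tau_\lambda(z)\,\tau_\mu(z)}
\prod_{x\in\lambda,\ y\in\mu}\frac{\zeta(y-x-m)}{\zeta(x+y+z)}\\
&=\frac{\tau_\mu(\hbar-m)}{\tau_\mu(z)}\prod_{x\in\lambda}\frac{-Y_\mu(-x-m)}{Y_\mu(x+z)}.
\end{aligned}
\end{equation}
Since $\zeta(x)=\zeta(-x-\hbar)$, we have $K(m)^t=K(\hbar-m)$.

\begin{Lemma}\label{honest}
At a fixed point, $E(\cO)$ is an honest representation. It contains the weight zero unless
$\lambda\subset\mu$.
\end{Lemma}
\begin{proof}
Over the polynomial ring $\cO$ we have $\Ext^2(J,I)=0$ and $\Hom(J,I)=(I:J)$. Hence
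$E(\cO)=\cO/(I:J)+\Ext^1(J,I)$. The vector $1$ survives in the first summand unless $J\subset I$.
\end{proof}

Let $C$ be the axis on which the first coordinate vanishes. Then $\cO(C)$ has weight $-s$.
Write $M(a)$ for the matrix of $G_C(\cM)$ when $\cM$ has weight $a$.

\begin{Lemma}\label{axis}
$M(a)_{\lambda\nu}$ vanishes unless $\nu=\lambda-A$ for some $A$. In that case, with all indices
in $\{1,\dots,n\}$, it equals
\[\prod_{i\in A}\left(\frac{-[x_i+\hbar-nt]}{[2x_i+a][2x_i+a-s]}
\prod_{j\notin A}\frac{[x_i-x_j+t]}{[x_i-x_j]}\right)
\prod_{\substack{i<j\\ i,j\in A}}
\frac{[x_i+x_j+a+t][x_i+x_j+a-\hbar]}{[x_i+x_j+a][x_i+x_j+a-s]}.\]
\end{Lemma}
\begin{proof}
The pairs $(I_{\lambda-A},I_\lambda)$ are the fixed points of $Z_C$. At such a point $\cQ$ has character
$\sum_{i\in A}e^{x_i}$, and $I_\lambda$ has character $\sum_{j\ge1}e^{x_j+s}/(1-e^s)$. Since
$T_\lambda-T_\nu=\chi(I_\nu,\cQ)+\chi(\cQ,I_\lambda)$, we get
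\[T_\lambda-T^{vir}=\chi(\cQ,I_\lambda)+\chi_C(\cQ,\cQ)
=(e^{-t}-1)\sum_{i\in A}\ \sum_{j\ge1,\ j\notin A}e^{x_j-x_i}.\]
The terms with $j>n$ add up to $\sum_{i\in A}e^{nt-\hbar-x_i}$. Also, with indices in $A$,
\begin{align*}
\chi_C(\Sym^2\cQ)&=(1-e^t)\sum_{i<j}e^{x_i+x_j}+\sum_ie^{2x_i},\\
\chi_C(\wedge^2\cQ)&=(1-e^t)\sum_{i<j}e^{x_i+x_j}-\sum_ie^{2x_i+t}.
\end{align*}
By localization, the matrix element is $\theta(T_\lambda-T^{vir})$ times the integrand.
\end{proof}

\section{The Elliptic Vertex Operator}\label{vo}

\subsection{Strategy}

We regard (\ref{CO}) as a Gauss decomposition. Normalize $W$ by setting
\[\hW(\cL)=\frac{(-1)^N}{\Lambda(\cM-\cL)}\ W(\cL;\cM)\ \frac{1}{\Lambda(\cM+\cL-\cK)},\qquad
\delta=\frac{(-1)^N}{\Lambda(\cM-\cK)\,\Sigma(\cM)}.\]
Serre duality gives $\hW(\cL)^*=\hW(\cK-\cL)$. We look for unipotent operators
$B(\cL)=B(\cL;\cM)$ such that
\begin{equation}\label{gauss}
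\hW(\cL)=B(\cK-\cL)\,\delta\,B(\cL)^*.
\end{equation}
Let $X_{lk}$ denote the block of $X$ that goes from $k$ points to $l$ points. The blocks of (\ref{gauss})
with $l>k$ say that
\begin{equation}\label{defB}
B(\cK-\cL)_{lk}=\Bigl(\hW(\cL)_{lk}-\sum_{j<k}B(\cK-\cL)_{lj}\,\delta\,(B(\cL)_{kj})^*\Bigr)\delta^{-1}.
\end{equation}
We take this as the definition of $B$, by induction on $k$. The same induction shows that
\begin{equation}\label{unique}
\hW(\cL)=X\delta Y^*\ \text{ with $X,Y$ unipotent}\quad\Longrightarrow\quad
X=B(\cK-\cL),\quad Y=B(\cL).
\end{equation}
It remains to prove the diagonal blocks of (\ref{gauss}), and to identify $B$. There are three steps:
\begin{enumerate}
\item On the plane, show that the operator $G_C$ shifts $\cL$ by $\cO(C)$.
\item Starting from $\cL=\cO$, deduce (\ref{gauss}) and an addition law for $B$.
\item Transfer both to all surfaces, and show that the addition law determines $B$.
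\end{enumerate}

\subsection{The Main theorem}

The exponentials in (\ref{CO}) turn sums of line bundles into products of operators. The elliptic ones
do so after conjugation by tautological classes. Write $X^P=PXP^{-1}$, and for a complex parameter $u$ let
\begin{gather*}
P_1=\tau(\cM+\cL+\cL'+u)\,\tau(\cL-u),\\
P_2=\tau(\cM+\cL'+u)\,\tau(-u),\qquad
P_3=\tau(\cM+u)\,\tau(-\cL'-u).
\end{gather*}

\begin{Theorem}\label{mainT}
\begin{enumerate}
\item[(a)] On each surface $S$ there is exactly one family of unipotent operators $\Gamma(\cL;\cM)$,
meromorphic in the masses, that has first term (\ref{first}) and satisfies the addition law
\begin{equation}\label{add}
\Gamma(\cL+\cL';\cM)^{P_2}=\Gamma(\cL';\cM+\cL)^{P_1}\ \Gamma(\cL;\cM)^{P_3}
\end{equation}
for all $\cL,\cL',\cM,u$. Its kernels are regular at $m=0$, and are pushed forward from the nested Hilbert
schemes $\{J\subset I\}$.
\item[(b)] For every smooth closed invariant curve $C$, we have $\Gamma(\cO(C);\cM)=G_C(\cM)$.
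\item[(c)] Put $\Gamma_-(\cL)=(-1)^N\Gamma(-\cL;\cM)(-1)^N$ and $\Gamma_+(\cL)=\Gamma(\cL;\cM)^*$. Then
\[W(\cL;\cM)=\Lambda(\cM-\cL)\ \Gamma_-(\cL-\cK)\ \frac{1}{\Lambda(\cM-\cK)\,\Sigma(\cM)}\
\Gamma_+(\cL)\ \Lambda(\cM+\cL-\cK).\]
\end{enumerate}
\end{Theorem}

\begin{remark}
The proof of uniqueness gives a formula for $\Gamma_d$ in terms of $\Gamma_1,\dots,\Gamma_{d-1}$, namely
(\ref{cramer}). If $S$ is projective, $T$ is trivial and $m=0$, no recursion is needed. We may write
$\cL=\cO(C-C')$ with $C,C'$ smooth, and (\ref{add}) with $\cL'=\cO(C')$ expresses $\Gamma(\cL;\cM)$
through $G_{C'}^{-1}$ and $G_C$.
\end{remark}

\begin{remark}
Multiplying the kernel in (c) by $\theta(\tE(\cM))$ gives a formula for $\theta(E(\cL))$ itself.
Applying (c) to the vacuum gives an elliptic form of Lehn's formula \cite[Theorem 4.6]{L} for the Chern classes of
tautological bundles:
\[\Gamma(\cL;\cM)\,|0\rangle=\frac{\tau(\cL)}{\tau(\cM)\,\Lambda(\cM+\cL-\cK)}.\]
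\end{remark}

\subsection{A Special case}

Let $S=\C^2$. In terms of the matrices
\[\hK_{\lambda\mu}(m)=\frac{K_{\lambda\mu}(m)}{\Lambda_\lambda(z+m-\hbar)\,\Lambda_\mu(z-m)},\qquad
D_{\nu\nu}=\frac{(-1)^{|\nu|}\,\theta(T_\nu)}{\Lambda_\nu(z-\hbar)\,\Sigma_\nu(z)},\]
with $D$ diagonal, equation (\ref{gauss}) reads
\begin{equation}\label{plane}
\hK(m)=B(m)\,D\,B(\hbar-m)^t.
\end{equation}
The entry with $\lambda=\mu=(1)$ is (\ref{model}). By lemma \ref{honest} and (\ref{defB}), the entries of
$\hK(m)$ and $B(m)=B(m;z)$ are meromorphic in $s,t,m,z$, and every denominator is a tangent weight or
involves $z$. So they may be restricted to $m=-js$ for any integer $j$.

We will use several times that a meromorphic function vanishing on infinitely many hyperplanes of a pencil is zero.
Indeed, the divisor of a nonzero function is locally finite. We refer to this as \emph{density}.

Take $m'=-s$ in the definition of the $P_i$, and set
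\[G(m)=P_2^{-1}\,M(z+m)^{P_1}\,P_3 .\]
This matrix is triangular. Its diagonal $P_3/P_2$ does not depend on $m$.

\begin{Lemma}\label{exchange}
If $m+\tm=\hbar+s$, then $G(m)\hK(m)=\hK(m-s)\,G(\tm)^t$.
\end{Lemma}

\begin{proof}
Call an expression \emph{symmetric} if it is invariant under $(\lambda,m)\leftrightarrow(\mu,\tm)$.
Since $\hK(m-s)=\hK(\tm)^t$, we must show that $(G(m)\hK(m))_{\lambda\mu}$ is symmetric.
By density we may take $u=nt$, with $n\ge\ell(\lambda),\ell(\mu)$. All indices run from $1$ to $n$.
Define $y_j$ from $\mu$ as $x_i$ is defined from $\lambda$, and put $a=z+m$, $c=a-\hbar$,
\[\xi_i=x_i+\tfrac{z+m}{2},\quad \eta_j=y_j+\tfrac{z+\tm}{2},\quad
w=u+\tfrac{z-\tm}{2},\quad \tilde w=u+\tfrac{z-m}{2}.\]
Given $A$, let $\epsilon_i=1$ for $i\in A$ and $\epsilon_i=-1$ otherwise. Set
\begin{gather*}
b_A=\prod_i\frac{[\epsilon_i\xi_i+\hf\pm w]}{[2\epsilon_i\xi_i]}
\prod_{i<j}\frac{[\epsilon_i\xi_i+\epsilon_j\xi_j+t]}{[\epsilon_i\xi_i+\epsilon_j\xi_j]},\\
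g_A(\lambda)=b_A\prod_{i\in A}[x_i+m-u]\prod_{i\notin A}[x_i+z+u].
\end{gather*}
Note that
\[[\xi_i+\hf\pm w]=[x_i+a-s+u][x_i+\hbar-u],\qquad [\xi_i-\hf\pm w]=[x_i+c+u][x_i+s-u].\]
If $\lambda-A$ is not a partition, then $b_A=0$. For either $\lambda_i=\lambda_{i+1}$ with $i\in A$, $i+1\notin A$,
and then $[\xi_i-\xi_{i+1}+t]=0$, or $\lambda_n=0$ with $n\in A$, and then $[x_n+\hbar-u]=0$.

\medskip\noindent\emph{Step 1.} We claim that for a partition $\nu=\lambda-A$,
\begin{equation}\label{gG}
g_A(\lambda)=g_\emptyset(\emptyset)\,\frac{\Lambda_\lambda(c-s)}{\Lambda_\nu(c)}\,G(m)_{\lambda\nu}.
\end{equation}
If $x=x_i$ is a removable box, then $g_\emptyset(\lambda)/g_\emptyset(\lambda-\{i\})$ equals
\[\frac{[x+z+u][x+s-u]}{[x+z-s+u][x-u]}\ \cdot\
\frac{[x+c+u][2x+a-2s]}{[x+c-s+u][2x+a]}\prod_{j\ne i}\zeta(x+x_j+c).\]
The first fraction is the contribution of $x$ to $P_3/P_2$. By (\ref{Y}) and (\ref{Lratio}), the rest is the factor by which
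$\Lambda(c-s)/\Lambda(c)$ changes when $x$ is added. This proves (\ref{gG}) for $A=\emptyset$. In general,
\begin{align*}
\frac{g_A(\lambda)}{g_\emptyset(\lambda)}={}&\prod_{i\in A}\frac{[x_i+a-s+u][x_i+m-u]}{[x_i+z+u][x_i+s-u]}
\ \prod_{i\in A}\frac{-[x_i+\hbar-u]}{[x_i+c+u]}\\
&\times\prod_{i\in A,\ j\notin A}\frac{[x_i-x_j+t][x_i+x_j+a]}{[x_i-x_j][x_i+x_j+a-t]}
\prod_{\substack{i<j\\ i,j\in A}}\frac{[x_i+x_j+a+t]}{[x_i+x_j+a-t]}.
\end{align*}
The first product is the contribution of $\lambda/\nu$ to $P_1/P_3$. By (\ref{Y}), (\ref{Lratio}) and lemma \ref{axis},
the other three multiply to $M(a)_{\lambda\nu}\,\Lambda_\lambda(c)/\Lambda_\nu(c)$. This proves (\ref{gG}).

\medskip\noindent\emph{Step 2.} Let $F=\sum_Ab_A\prod_{i,j}[\epsilon_i\xi_i+\hf\pm\eta_j]^{-1}$.
By (\ref{riemann}),
\[\sum_{\epsilon=\pm1}\frac{[\epsilon\xi+\hf\pm w]}{[2\epsilon\xi]\,[\epsilon\xi+\hf\pm\eta]}
=\frac{[t][w\pm\eta]}{[\xi+\hf\pm\eta][\xi-\hf\pm\eta]}.\]
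Write each term of $F$ as a determinant by (\ref{cauchy}), and sum one row at a time. This gives
\[F=\frac{[t]^n\prod_j[w\pm\eta_j]}{\prod_{i<j}[\xi_i\pm\xi_j][\eta_j\pm\eta_i]}\
\det\frac{1}{[\xi_i+\hf\pm\eta_j][\xi_i-\hf\pm\eta_j]}.\]
Exchanging $\xi$ and $\eta$ transposes the last matrix. Hence $F\prod_i[\tilde w\pm\xi_i]$ is symmetric.

\medskip\noindent\emph{Step 3.} From (\ref{Y}) and the second line of (\ref{K}),
\begin{align*}
\frac{K_{\lambda-A,\mu}(m)}{K_{\lambda\mu}(m)}&=\prod_{i\in A}\left(\frac{[x_i+z+u]}{[x_i+m-u]}
\prod_j\frac{[\xi_i-\hf\pm\eta_j]}{[\xi_i+\hf\pm\eta_j]}\right),\\
\frac{K_{\lambda\mu}(m-s)}{K_{\lambda\mu}(m)}&=\frac{\tau_\mu(\tm)}{\tau_\mu(\tm-s)}
\prod_i\frac{Y_\mu(s-m-(i-1)t)}{Y_\mu(-x_i-m)}\\
&=(-1)^n\,\frac{\prod_j[y_j+\tm-u]}{\prod_i[x_i+m-u]}
\prod_{i,j}\frac{[\xi_i-\eta_j-\hf]}{[\xi_i-\eta_j+\hf]}.
\end{align*}
As $K_{\lambda\mu}(m-s)=K_{\mu\lambda}(\tm)$, the second formula says that
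\[\Omega=K_{\lambda\mu}(m)\,\frac{\prod_{i,j}[\xi_i-\hf\pm\eta_j]}{\prod_i[x_i+m-u]}\]
is symmetric. Since $[\tilde w\pm\xi_i]=-[x_i+z+u][x_i+m-u]$, the first formula gives
\[\sum_Ag_A(\lambda)\,K_{\lambda-A,\mu}(m)=(-1)^n\,\Omega\,F\prod_i[\tilde w\pm\xi_i].\]
So this sum is symmetric. The case $\lambda=\mu=\emptyset$ shows that the nonzero function $g_\emptyset(\emptyset)$ is symmetric.
By (\ref{gG}) and $c-s=z-\tm$, the sum also equals
\[g_\emptyset(\emptyset)\,\Lambda_\lambda(z-\tm)\,\Lambda_\mu(z-m)\ \bigl(G(m)\hK(m)\bigr)_{\lambda\mu}.\]
The lemma follows.
\end{proof}

\begin{Proposition}\label{planeP}
On the plane, $B$ satisfies (\ref{plane}) and the addition law (\ref{add}), and its first term is (\ref{first}).
Moreover $B(0;z)=1$ and $B(-s;z)=M(z)$.
\end{Proposition}

\begin{proof}
By lemma \ref{honest}, $\hK_{\lambda\mu}(0)=0$ unless $\lambda\subset\mu$. On the diagonal, $E(\cO)$ is the tangent
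bundle and $\theta(\tE(\cM))=\Sigma(\cM)/\Lambda(\cM)$, so $\hK_{\lambda\lambda}(0)=D_{\lambda\lambda}$.
By (\ref{unique}), equation (\ref{plane}) holds at $m=0$, with $B(0)=1$.

If (\ref{plane}) holds at $m$, then lemma \ref{exchange} gives
\[\hK(m-s)=\bigl(G(m)B(m)P_2P_3^{-1}\bigr)\ D\ \bigl(G(\tm)^{-1}B(\hbar-m)P_3P_2^{-1}\bigr)^t.\]
Both outer factors are unipotent. By (\ref{unique}), equation (\ref{plane}) holds at $m-s$, and
\begin{equation}\label{step}
B(m-s)^{P_2}=M(z+m)^{P_1}\,B(m)^{P_3}.
\end{equation}
Thus (\ref{plane}) and (\ref{step}) hold for $m=0,-s,-2s,\dots$, and by density for all $m$.
At $m=0$ we have $P_1=P_2$, so $B(-s;z)=M(z)$. Therefore (\ref{step}) is the addition law for $m'=-s$.

Abbreviate $\langle x,y\rangle=\tau(z+u+x)\,\tau(y-u)$, and suppose the law holds for some $m'$:
\begin{equation}\label{law}
B(m+m';z)^{\langle m',0\rangle}=B(m';z+m)^{\langle m+m',m\rangle}\,B(m;z)^{\langle0,-m'\rangle}.
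\end{equation}
Apply (\ref{step}) with $(m,z,u)$ replaced by $(m+m',z,u+m')$, and by $(m',z+m,u+m')$.
After conjugation by diagonal matrices, the results are
\begin{align*}
B(m+m'-s;z)^{\langle m'-s,0\rangle\rho}&=M(z+m+m')^{R}\ B(m+m';z)^{\langle m',0\rangle},\\
B(m'-s;z+m)^{\langle m+m'-s,m\rangle\rho}&=M(z+m+m')^{R}\ B(m';z+m)^{\langle m+m',m\rangle},
\end{align*}
where
\[\rho=\frac{\tau(-m'-u)}{\tau(s-m'-u)},\qquad R=\frac{\langle m+2m'-s,m\rangle\,\tau(-u)}{\tau(s-m'-u)}.\]
Multiply (\ref{law}) on the left by $M(z+m+m')^R$, and conjugate by $\rho^{-1}$. This gives (\ref{law}) for $m'-s$.
By induction and density, the addition law holds for all $m'$.

Finally, a box $x$ contributes the factor $[x+h_i\pm v]$ to $P_i$, where
\begin{equation}\label{h}
h_1=m+\tfrac{z+m'}{2},\quad h_2=\tfrac{z+m'}{2},\quad h_3=\tfrac{z-m'}{2},\quad v=u+\tfrac{z+m'}{2}.
\end{equation}
For the operator (\ref{first}), the degree one part of (\ref{add}) therefore reduces to
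\begin{multline*}
[m+m'][2x+z+m]\,[x+h_2\pm v]\\
=[m'][2x+z]\,[x+h_1\pm v]+[m][2x+z+m+m']\,[x+h_3\pm v].
\end{multline*}
This is (\ref{riemann}) for the four points $x+h_1,\,x+h_2,\,x+h_3,\,v$. So $B_1$ and (\ref{first}) satisfy the same law.
They agree at $m=-s$, hence at $m=-js$ for all $j>0$, hence everywhere.
\end{proof}

\subsection{Proof of the main theorem}

We pass from the plane to a general surface by the method of Ellingsrud, G\"ottsche and Lehn \cite{EGL}.
Its use in Chow groups follows Voisin \cite{V} and Negu\c{t} \cite{Ne3}. For projective $S$ the next lemma is due to
Gholampour and Thomas \cite{GT}, and we borrow their idea of passing to an affine bundle.

\begin{Lemma}\label{diag}
$c_i(E(\cL))=0$ for $i>k+l$. On $S^{[n]}\times S^{[n]}$, the class of the diagonal is $c_{2n}(E(\cO))$.
\end{Lemma}
\begin{proof}
Let $\pi$ be the projection along $S$, and $\mathcal F=(\cO/\cI)\otimes\cL$. A two-term locally free resolution of $\cJ$
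represents $R\pi_*R\mathcal{H}om(\cJ,\mathcal F)$ by a map of vector bundles $F_0\to F_1$, with cokernel
$\pi_*\mathcal{E}xt^1(\cJ,\mathcal F)$. The vector bundle $V=\pi_*\mathcal{E}xt^1(\cJ,\cL)$ surjects onto this cokernel,
and $E=F_0+V-F_1$.

Pull back to an equivariant affine bundle with affine total space (Jouanolou's trick). This does not
change Chow groups. The surjection now lifts to an equivariant map $V\to F_1$, so $E$ is the class of the vector bundle
$\ker(F_0\oplus V\to F_1)$, of rank $k+l$. If $\cL=\cO$, the map $\cJ\to\cO/\cI$ gives a section of $F_0$ lying in this kernel.
For $k=l=n$ its zero scheme is the preimage of the diagonal, which has codimension $2n$.
\end{proof}

Consider the data $(S,\cL,\cL',\cM,C)$, and let $X$ be a product of Hilbert schemes and copies of $S$.
An \emph{elementary class} is the pushforward along $X\times S^e\to X$ of a monomial in the
following: Chern characters of universal ideal sheaves, diagonals of $S\times S$, and the classes
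\begin{equation}\label{gens}
\kappa=c_1(\cK),\quad c_2=c_2(S),\quad c_1(\cL),\quad c_1(\cL'),\quad c_1(\cM),\quad C
\end{equation}
on the copies of $S$. A \emph{universal class} is a series of elementary classes, with degrees bounded below and finitely
many terms in each degree, whose coefficients are functions of the masses that do not depend on the data.

Products of universal classes are universal. By Grothendieck--Riemann--Roch, so are $\tau$, $\Lambda$, $\Sigma$,
$\Phi(TS^{[n]})$, their inverses, and the kernel of $W$. By lemma \ref{diag}, so is the diagonal of $S^{[n]}$.

\begin{Lemma}\label{univ}
The pushforward of a universal class along a factor $S^{[n]}$ is universal. The kernels of $B$, $\Gamma_1$ and $G_C$
are universal, and those of $B$ have coefficients regular at $m=0$.
\end{Lemma}
\begin{proof}
We use three facts from \cite[\S\S1--2]{EGL}. The map $p:Z^{n,n+1}\to S^{[n+1]}$ is generically finite of degree $n+1$.
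In $K$-theory, $p^*\cJ=r^*\cI-Q\otimes\cO_\Delta$. The pushforward of $c_1(Q)^j$ to $S^{[n]}\times S$ is $(-1)^jc_j(-\cI)$.
Together they turn the integral of a universal class over $S^{[n+1]}$ into such an integral over $S^{[n]}\times S$. The first claim
follows by induction.

Compositions of universal kernels are thus universal, so $B$ is universal by (\ref{defB}). It is regular at $m=0$ because,
by lemma \ref{diag}, $\theta(E(\cL))$ is the product of $\sum_{i\le k+l}c_i(E)\,m^{k+l-i}$ and the multiplicative class of
$[m+x]/(m+x)$.

The pushforward of a class $\gamma$ from $Z=Z^{n,n+1}$ or $Z_C^{n,n+d}$ to the product of Hilbert schemes is
$(r\times1)_*\bigl(\gamma\cdot(p\times1)^*\Delta\bigr)$, where $\Delta$ is the diagonal of the larger Hilbert scheme.
For $\Gamma_1$, this is universal by the three facts above. For $G_C$ we have $p^*\cJ=r^*\cI-\cQ$, so
Riemann--Roch expresses the integrand through $\ch\cQ$ and universal classes. In particular it extends to the Quot scheme of $V_0|_C$.

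Pull back to the space of complete filtrations of $\cQ$, which is generically finite of degree $d!$ over that Quot scheme.
It is a tower in which each step is a projective bundle over the product of the previous step with $C$. Let $Q_i$ be the
tautological quotient of step $i$, and $\cQ_{<i}$ the sheaf built in the earlier steps. Then
$\cQ=\sum_iQ_i\otimes\cO_{\Delta_i}$, and the virtual class is replaced by $\prod_ic_{top}(V_1^\vee\otimes Q_i)$.
By the projective bundle formula, step $i$ pushes $c_1(Q_i)^j\,c_{top}(V_1^\vee\otimes Q_i)$ forward to
$(-1)^jc_j(\cQ_{<i}-\cI|_C)$.

We are left with integrals over powers of $C$. Their integrands are monomials in diagonals of $C\times C$, in
$c_1(TC)=-\kappa-C$, and in restrictions of universal classes. A monomial in diagonals is a partial diagonal times powers of
$c_1(TC)$. So each integral is an integral over a power of $S$, with one factor $C$ for each copy.
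\end{proof}

A \emph{test surface} is a finite disjoint union of planes. Each plane has its own independent torus weights, for the
coordinates and for $\cL,\cL',\cM$. The curve $C$ meets each plane in the axis or not at all.

\begin{Lemma}\label{test}
A universal class on $S^{[k]}\times S^{[l]}$ that vanishes for all test surfaces vanishes for all $S$.
\end{Lemma}
\begin{proof}
Fix generic masses. We first prove the statement for a homogeneous universal class on $S^e$.
Since $\Omega_S(C)|_C$ has a trivial line subbundle, we always have $C(c_2+\kappa C+C^2)=0$. Let $R$ be the polynomial ring on the symbols (\ref{gens}), modulo this relation. It is reduced.
Numerical values of the weights of one plane give a point of $\operatorname{Spec}R$, with $\kappa=s+t$, $c_2=st\neq0$, and $C=-s$ or $0$.
These points are Zariski dense.

Using $\Delta^2=\Delta_*c_2$, write the class as $\sum_\pi\Delta_{\pi*}f_\pi$. Here $\pi$ runs over the set partitions of $\{1,\dots,e\}$, and
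$\Delta_\pi$ is the partial diagonal. Each $f_\pi$ is a polynomial in integrals $\int_Sq_1,\dots,\int_Sq_j$, with coefficients in
$R^{\otimes\pi}$, and the $q_i\in R$ are linearly independent. Suppose some $f_\pi$ is nonzero, and choose such a $\pi$ with the most blocks.
On a test surface, restrict to a fixed point whose coordinates coincide exactly according to $\pi$. Only $f_\pi$ contributes, multiplied by
powers of $c_2$.

The integrals are sums of $q_i/c_2$ over the planes. By adding planes, we may translate their values by any element of the
semigroup generated by the vectors $(q_i/c_2)_i$. These vectors span $\C^j$, so the semigroup is Zariski dense. Hence $f_\pi=0$, a contradiction.
So the class vanishes for all $S$.

Now let $\xi$ be a universal class on $X=S^{[k]}\times S^{[l]}$ that vanishes for test surfaces. By lemma \ref{diag} and Riemann--Roch, the diagonal of $X$
is a finite sum $\sum\int_{S^e}\eta'\eta''$, where $\eta',\eta''$ are universal classes on the two copies of $X\times S^e$. Therefore
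\[\xi=\sum\int_{S^e}\eta''\int_X\xi\eta'.\]
Each $\int_X\xi\eta'$ is a universal class on $S^e$ by lemma \ref{univ}, and vanishes for test surfaces. By the first part it is zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainT}]
For existence, take $\Gamma=B$. Part (c) is then a restatement of (\ref{gauss}). On a test surface, the operators
$\hW$, $\delta$, $P_i$ and $G_C$ are tensor products over the planes, and (\ref{first}) is a sum over the planes.
By proposition \ref{planeP} and (\ref{unique}), $B$ is a tensor product as well. So (\ref{first}), (\ref{add}), (b) and (c) hold on
test surfaces, by proposition \ref{planeP}; for (b), we use $B(0)=1$ on the planes that miss $C$.
By lemmas \ref{univ} and \ref{test}, they hold on every $S$.

For uniqueness, fix $S$ and let $\Gamma$ be any solution. On $S^{[n]}\times S^{[n+d]}$, conjugation by $P_i$ multiplies kernels by
the class $\pi_i(u)=P_i(J)/P_i(I)$. The degree $d$ part of (\ref{add}) is
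\[\pi_2\,\Gamma_d(\cL+\cL';\cM)-\pi_1\,\Gamma_d(\cL';\cM+\cL)-\pi_3\,\Gamma_d(\cL;\cM)=H(u),\]
where
\[H(u)=\sum_{0<e<d}\Gamma_e(\cL';\cM+\cL)^{P_1}\,\Gamma_{d-e}(\cL;\cM)^{P_3}.\]
With $h_i,v$ defined from the masses by (\ref{h}), the degree zero term of $\pi_i$ is
\[[h_i\pm v]^d=[h_i]^{2d}[v]^{2d}\bigl(\wp(v)-\wp(h_i)\bigr)^d.\]
For generic masses the three numbers $\wp(h_i)$ are distinct. If $d\ge2$, these three functions of $u$ are therefore linearly
independent. So $\det(\pi_i(u_j))$ is invertible for generic $u_1,u_2,u_3$, and Cramer's rule gives
\begin{equation}\label{cramer}
\Gamma_d(\cL;\cM)=-\,\frac{\det\bigl(\pi_1(u_j),\ \pi_2(u_j),\ H(u_j)\bigr)_{j=1,2,3}}
{\det\bigl(\pi_1(u_j),\ \pi_2(u_j),\ \pi_3(u_j)\bigr)_{j=1,2,3}}.
\end{equation}
Here $\cL'$ may be taken trivial, of generic mass. Thus $\Gamma_1$ determines $\Gamma$.

Kernels pushed forward from $\{J\subset I\}$ form a linear subspace, which is closed under composition and under multiplication by
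arbitrary classes. It contains $\Gamma_1$. By (\ref{cramer}) it contains $\Gamma_d$ for generic masses, and so for all masses
at which $\Gamma_d$ is regular.
\end{proof}

\section{Other Cohomology Theories}\label{other}

\subsection{The Rational limit}

We now check that theorem \ref{mainT} contains (\ref{CO}). As in \cite{Ca}, $\alpha_n=(-1)^{n-1}\alpha_{-n}^*$, and
$\alpha_n(\cL)$ means $\alpha_n(m+c_1(\cL))$.

\begin{Proposition}
Let $[x]=x$. As $z\to\infty$, we have in cohomology
\[\sum_dz^{2d}\,\Gamma_d(\cL;\cM)\ \longrightarrow\ \exp\sum_{n>0}\frac{(-1)^{n-1}}{n}\,\alpha_{-n}(\cL),\]
and theorem \ref{mainT}(c) becomes (\ref{CO}). If $S$ is projective and $T$ is trivial, both statements hold in Chow groups.
\end{Proposition}
\begin{proof}
On $S^{[n]}$, the classes $\Lambda$ and $\Sigma$ in (c) are asymptotic to $z^n$ and $z^{3n}$, while $\theta(\tE)\sim z^{k+l}$.
By (\ref{defB}) the limit $\Gamma^\infty(\cL)$ exists, is universal, and does not depend on $\cM$. Part (c) becomes
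\[(-1)^N\,\Gamma^\infty(\cK-\cL)\,(-1)^N\,\Gamma^\infty(\cL)^*\]
for the operator whose kernel is the Euler class of $E(\cL)$. Letting $u\to\infty$ in the limit of (\ref{add}) gives
$\Gamma^\infty(\cL+\cL')=\Gamma^\infty(\cL')\Gamma^\infty(\cL)$.

On the plane, the limit of the matrix in lemma \ref{axis} is given by the Pieri rule \cite[VI.6]{Mac} for
multiplying Jack polynomials by elementary symmetric functions. So $\Gamma^\infty(\cO(C))$ is the stated exponential, as in
\cite{Gr} and \cite[Chapter 9]{Nak}. By multiplicativity and density, the same holds for all $m$.

Up to constants, the $\alpha_{-n}$ are iterated commutators of the $\alpha_{-1}$ and multiplication by $c_1(\cO^{[n]})$. This is due to Lehn \cite{L}
in cohomology, and to Maulik and Negu\c{t} \cite{MN} in the Chow groups of projective surfaces. Such commutators are universal, so
lemma \ref{test} applies.
\end{proof}

\subsection{The Converse}

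Let $f=x+O(x^2)$ and $g=1+O(x)$ be arbitrary formal power series over $\C$, and denote their multiplicative classes by the same
letters. Say that $(f,g)$ \emph{factors} if, on the plane,
\begin{equation}\label{factors}
\frac{f(E(\cL))}{g(\tE(\cM))}\bigg|_{(I_\lambda,I_\mu)}=\sum_{\nu\subset\lambda\cap\mu}X_{\lambda\nu}\,X'_{\mu\nu}
\end{equation}
for some matrices $X,X'$ over the fraction field of $\C[[s,t,m,z]]$. This is a weak requirement. It follows from any
expression of the operator as a correspondence that removes points, followed by one that adds them.

\begin{Theorem}\label{converseT}
\begin{enumerate}
\item[(a)] $(f,g)$ factors for some $g$ if and only if $f(x)=e^{ax+bx^2}\sigma(x)$, for a possibly degenerate sigma function.
\item[(b)] If this sigma function is nondegenerate, then any such $g$ has the form $g(x)=e^{a'x}f(z_0+x)/f(z_0)$.
\item[(c)] $(f,1)$ factors if and only if $f(x)=e^{ax}x$ or $f(x)=e^{ax}\sinh(\gamma x)/\gamma$.
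\end{enumerate}
\end{Theorem}

\begin{proof}
A factor $e^{ax}$ in $f$ multiplies the left side of (\ref{factors}) by a function of $\lambda$ times a function of $\mu$.
So the condition in (a) is sufficient by theorem \ref{mainT}, with $g(x)=[z_0+x]/[z_0]$ and $z_0$ generic. The condition in (c) is sufficient by
\cite{CO} and \cite[Corollary 1]{CNO}, since multiplication by a symmetric function only adds boxes in the Jack and Macdonald bases.

Conversely, suppose that $(f,g)$ factors. Let $\lambda$ be a row of length $k$, and $\mu$ a column of length $l$.
By (\ref{char}), the product over pairs of boxes telescopes. Up to nonzero factors depending on $k$ alone or $l$ alone, the left side of
(\ref{factors}) is
\[f(m-s+ks-lt)\ g(z+ks+lt).\]
Only $\nu=\emptyset$ and $\nu=(1)$ occur on the right. So the $3\times3$ determinant with $0\le k,l\le2$ vanishes.
Dividing by $s^3t^3$ and setting $s=t=0$, we get
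\[\det\bigl(\partial_1^i\partial_2^jF\bigr)_{0\le i,j\le2}=0,\qquad
F=f(m)g(z),\quad \partial_1=\partial_z+\partial_m,\quad\partial_2=\partial_z-\partial_m.\]

Put $U=-(\log f)''(m)$, $V=-(\log g)''(z)$, and $\beta=\partial_1\partial_2\log F=U-V$. The determinant equals
$F^3(2\beta^3+\beta\,\partial_1\partial_2\beta-\partial_1\beta\,\partial_2\beta)$. Hence
\[2\beta^3-\beta\,(U''+V'')+U'^2-V'^2=0.\]
This says that $(U'^2-V'^2)/\beta^2-2V''/\beta-4\beta$ is killed by $\partial_m$. Calling it $h(z)$, we have
\begin{equation}\label{cubic}
U'^2=4(U-V)^3+h\,(U-V)^2+2V''(U-V)+V'^2.
\end{equation}
Since $U=m^{-2}+O(1)$, its powers are linearly independent. So the right side is $P(U)$, for a cubic $P$ with leading coefficient $4$
whose coefficients do not depend on $z$. The only Laurent series with a pole at $0$ that solves $U'^2=P(U)$ is
$\wp-2b$, for the $g_2,g_3,b$ determined by $P$. Integrating twice proves (a).

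Comparing coefficients in (\ref{cubic}) gives $V'^2=P(V)$ and $2V''=P'(V)$. If the cubic is nonsingular, then
$(V(0),V'(0))=(U(z_0),U'(z_0))$ for some $z_0$. The second equation then forces $V(z)=U(z_0+z)$, which proves (b).

If $g=1$, then (\ref{cubic}) reads $U'^2=4U^3+4\gamma^2U^2$, with $4\gamma^2=h$. So $U=\gamma^2/\sinh^2(\gamma m)$, or
$U=m^{-2}$ if $\gamma=0$. This proves (c).
\end{proof}

\begin{remark}
One might also try to extend (\ref{CO}) by replacing $\cL$ with a vector bundle. For a sum of $r$ copies of $\cL$ with
distinct masses, the Euler class is, up to scalars, $f(E)$ for a polynomial $f$ of degree $r$. By theorem \ref{converseT}, no factorization
exists when $r\ge2$, with or without $\tE$.
\end{remark}

\end{document}
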